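\documentclass[12pt]{amsart}

\title{Prescribed Inertia Groups and $h$-Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ofr}{\Omega^{\mathrm{fr}}}
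\newcommand{\wGamma}{\widehat\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\sign}{sign}
\newcommand\nr[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{abstract}
Let $\Theta_n$ be the group of homotopy $n$-spheres. For even $n\geq 8$ we determine the subgroups of $\Theta_n$ which are inertia groups of closed, stably parallelizable $n$-manifolds: they are exactly those contained in the image of the bistable $J$-homomorphism. In particular every $2$-subgroup occurs. If arbitrary closed manifolds are allowed, then every subgroup occurs in the even dimensions up to $82$. We also show that the inertia group is not an $h$-cobordism invariant, which settles a problem left open by Frame.
\end{abstract}

\maketitle

\section{Introduction}

Connected sum with a homotopy sphere is the simplest way to alter the smooth structure of a manifold, and deciding when it has no effect is the last step in many classification problems. For a closed, oriented, smooth $n$-manifold $M$, the answer is recorded by the \emph{inertia group}
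$$I(M)=\{\Sigma\in\Theta_n \mid M\#\Sigma\cong M\},$$
where $\Theta_n$ is the Kervaire--Milnor group \cite{KM} and $\cong$ means orientation preserving diffeomorphism. We consider two basic problems about this invariant: which subgroups of $\Theta_n$ occur, and whether $I(M)$ depends only on the $h$-cobordism class of $M$.

Much of the early work concerned stably parallelizable manifolds, or \emph{$\pi$-manifolds}. Kosinski \cite{Kosinski} proved that $I(M)=0$ for $(k-1)$-connected $\pi$-manifolds of dimension $2k$, and Schultz \cite{Schultz} proved the same for products of standard spheres. Non-trivial examples were found by Brown--Steer \cite{BS}, Kawakubo \cite{Kawakubo} and Levine \cite{Levine}. Without the tangential restriction, Winkelnkemper \cite{Winkelnkemper} showed that all of $\Theta_n$ is an inertia group, and Wilkens \cite{Wilkens} and Crowley--Nordstr\"om \cite{CN} obtained intermediate subgroups from highly connected manifolds in low dimensions. In this paper we solve the realization problem for $\pi$-manifolds in all even dimensions $n\geq 8$, and we answer the $h$-cobordism question in the negative.

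\subsection{Inertia groups and framings}
For even $n\geq 6$, the Pontryagin--Thom construction identifies $\Theta_n$ with the subgroup of $\pi_n^s/\Image J$ on which the Kervaire invariant vanishes \cite{KM}. The $J$-homomorphism factors through the \emph{bistable $J$-homomorphism}
$$J'\colon \Ofr_n(SO)\longrightarrow \pi_n^s,\qquad [N,F,g]\longmapsto [N,gF]-[N,F],$$
where $gF$ is the framing $F$ of $N$ twisted by $g\colon N\to SO$. We set
$$\Lambda_n\coloneqq \Theta_n\cap(\Image J'/\Image J).$$
Our main result is the following.

\begin{thma}
Let $n\geq 8$ be even. A subgroup $A\subseteq\Theta_n$ is the inertia group of a closed, connected $\pi$-manifold of dimension $n$ if and only if $A\subseteq \Lambda_n$.
\end{thma}

By the Kahn--Priddy theorem \cite{KP,AdamsKP}, the image of $J'$ contains the $2$-primary part of $\pi_n^s$ for all $n>0$. Hence \emph{every $2$-subgroup of $\Theta_n$ is an inertia group when $n\geq 8$ is even}. At odd primes $J'$ need not be onto (see Knapp \cite{Knapp}).

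The necessity of the condition is elementary. For sufficiency we must both construct diffeomorphisms and exclude them. In Section \ref{sec:shift} we use the cyclic shift on a large power of a rotation group to find a $\pi$-manifold $M_0$ with $I(M_0)=\Lambda_n$. In Section \ref{sec:rigid} we encode the relevant stable homotopy of $M_0$ in a group with few automorphisms. This becomes the fundamental group of a new manifold, in which only the symmetries of $M_0$ belonging to $A$ survive.

\subsection{Inertia groups and $h$-cobordism}
Frame \cite{Frame} proved that a certain subgroup of $I(M)$, the special inertia group, is an $h$-cobordism invariant in dimensions at least $8$, and gave examples for which the full inertia group is invariant. To our knowledge the general case has remained open.

\begin{thmb}
For each $m\geq 1$ there exist $h$-cobordant closed, oriented, smooth manifolds $M$ and $N$ of dimension $8m+3$ with $I(M)\neq I(N)$. Both are homotopy equivalent to a lens space with fundamental group $\bZ/8$. In dimension $11$ we have $I(M)\cong\bZ/2$ and $I(N)=0$.
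\end{thmb}

Here again the fundamental group controls the inertia group. There is an exotic sphere which $M$ absorbs only through diffeomorphisms acting non-trivially on $\pi_1(M)$, and Reidemeister torsion forbids this action on $\pi_1(N)$.

\subsection{Applications}
In Section \ref{sec:appl} we drop the assumption of stable parallelizability. Theorem \ref{thm:hall} enlarges the class of subgroups that can be realized, and Corollary \ref{cor:82} shows that \emph{every} subgroup of $\Theta_n$ is an inertia group for even $n$ with $8\leq n\leq 82$. Proposition \ref{prop:sc} shows that this fails for simply connected manifolds. We do not solve the realization problem in odd dimensions, nor for all subgroups of odd order in high dimensions.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on framed bordism}\label{sec:prelim}

This section sets up our notation for framings, and recalls the form of Kreck's stable classification theorem that we need.

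\begin{convention}
Manifolds are smooth, closed, connected and oriented, unless we say otherwise or they only serve to represent bordism classes. Diffeomorphisms and self-equivalences of manifolds preserve the orientation. A \emph{framing} is a trivialization of the stable normal bundle compatible with the orientation. A space has \emph{finite type} if it is homotopy equivalent to a CW complex with finite skeleta. We write $q\colon M\to S^n$ for a map of degree one. In Sections \ref{sec:prelim}--\ref{sec:proofA} we assume that $n=2k\geq 8$.
\end{convention}

\subsection{Changes of framing}
For a connected space $X$ we have $\Ofr_n(X)=\pi_n^s(X_+)$, and we regard $\pi_n^s$ as the summand given by constant maps. The unreduced stable cohomotopy ring $\pi^*(X)$ acts by cap products. The elements of augmentation one in $\pi^0(X)$ form the group $[X,SG]$, which is finite if $X$ is a finite complex. The map $SO\to SG$ gives a homomorphism $J\colon [X,SO]\to\pi^0(X)^\times$, and we fix the convention for twisting framings so that
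$$J(u)\cap[N,F,c]=[N,(u\circ c)F,c]\in\Ofr_n(X).$$
In particular $J(u)\cap x=x$ for $x\in\pi_n^s$.

A framed manifold has a fundamental class $[M,F]\in\Ofr_n(M)$, represented by the identity map. Cap product with it is an isomorphism $\pi^i(M)\cong\Ofr_{n-i}(M)$ by Atiyah duality \cite{Atiyah}, and $q^*x\cap[M,F]=x$ for $x\in\pi_n^s$.

We also use a local variant. For a prime $p$, a \emph{$p$-local framing} of $M$ is a null-homotopy of the composite $M\to BSO\to BSO_{(p)}$ of the normal Gauss map with localization. It trivializes the $p$-localized normal spherical fibration, so it gives a class $[M,F]\in\Ofr_n(M)_{(p)}$ satisfying $p$-local duality. Two $p$-local framings differ by some $g\in[M,SO]_{(p)}$, and their classes differ by cap product with $J(g)$. After localization $J$ takes values in a finite $p$-group, so each of its values comes from an integral class.

\begin{lemma}\label{lem:imJ}
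Let $F$ and $F'$ be framings of $M$. If $[M,F']=[M,F]+x$ in $\Ofr_n(M)$ with $x\in\pi_n^s$, then $x\in\Image J$. The same holds after localizing at a prime.
\end{lemma}

\begin{proof}
Write $F'=gF$. By duality $J(g)=1+q^*x$ in $[M,SG]$, so the image $\bar x\in\pi_n(G/O)$ of $x$ satisfies $q^*\bar x=0$ in $[M,G/O]$. The class $[M,F]$ provides a stable section of $q$, and $G/O$ is an infinite loop space \cite{BV}. Therefore $q^*\colon\pi_n(G/O)\to[M,G/O]$ is split injective, and $\bar x=0$. All the maps involved are homomorphisms of abelian groups, so the argument can be localized.
\end{proof}

Let $D_n\subseteq\pi_n^s$ be the subgroup generated by the products $J(\alpha)J(\beta)$, for $\alpha,\beta\in\pi_k(SO)$. The next fact is classical.

\begin{lemma}\label{lem:products}
The image of $D_n$ in $\pi_n^s/\Image J$ meets $\Theta_n$ trivially.
\end{lemma}

\begin{proof}
Recall that $k\geq4$. If $k\neq7$, then $\pi_k(SO(k))\to\pi_k(SO)$ is onto. Hence $J(\beta)$ is the stabilization of some $b\in\pi_{2k}(S^k)$, and $J(\alpha)J(\beta)=\pm J(\alpha\circ b)\in\Image J$. If $k=7$, then $D_{14}=\{0,\sigma^2\}$, and $\sigma^2$ has Kervaire invariant one.
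\end{proof}

\subsection{Stable diffeomorphisms}

\begin{theorem}[Kreck {\cite[Proposition 4 and Theorem C]{Kreck}}]\label{thm:kreck}
Let $B\to BSO$ be a fibration, with $B$ connected and of finite type.
\begin{enumerate}[\upshape(i)]
\item Every class in $\Omega_{2k}(B)$ has a representative whose structure map to $B$ is $k$-connected.
\item Two such representatives of the same class with equal Euler characteristics become diffeomorphic after connected sum with sufficiently many copies of $S^k\times S^k$.
\end{enumerate}
\end{theorem}

Kreck states (ii) for the normal $(k-1)$-type. The version above follows by mapping $B$ to the corresponding Moore--Postnikov stage over $BSO$.

\begin{corollary}\label{cor:kreck}
Let $X$ be connected and of finite type, let $z\in\Ofr_n(X)$, and let $\Sigma_1,\dots,\Sigma_r\in\Theta_n$. Suppose that for each $j$ there are a self-equivalence $\phi_j$ of $X$, a map $u_j\colon X\to SO$ and a representative $x_j\in\pi_n^s$ of $\Sigma_j$ such that
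$$\phi_{j*}(J(u_j)\cap z)=z+x_j.$$
Then there are a framed manifold $(M,F)$ and a $k$-connected map $b\colon M\to X$ such that $b_*[M,F]=z$ and $\Sigma_1,\dots,\Sigma_r\in I(M)$.
\end{corollary}

\begin{proof}
Take $B=X\times ESO$, and represent $z$ by $(M,F,b)$ with $b$ a $k$-connected map. Frame $\Sigma_j$ so that it represents $x_j$. Then $(M,(u_jb)F,\phi_jb)$ and $(M,F,b)\#\Sigma_j$ are both $k$-connected representatives of $z+x_j$. So $\Sigma_j\in I(M)$ for all $j$, once we have added enough copies of $S^k\times S^k$ to $M$. We give these copies the bounding framing and the constant map to $X$. This changes neither $z$ nor the connectivity of $b$.
\end{proof}

\section{Self-equivalences and framings}\label{sec:defect}

We measure a self-equivalence $f$ of a $\pi$-manifold by the class $f_*[M,F]$. This is a framed form of the bordism invariant of self-equivalences used by Hambleton--Kreck \cite{HK} and Hambleton--S\"ozer \cite{HS}.

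\subsection{The defect of a self-equivalence}

\begin{definition}
A self-equivalence $f$ of a $\pi$-manifold $M$ has \emph{defect} $\delta\in\pi_n^s/\Image J$ if there are framings $F$, $F'$ and a representative $x$ of $\delta$ such that $f_*[M,F]=[M,F']+x$.
\end{definition}

Since $f_*(J(g)\cap[M,F])=J(gf^{-1})\cap f_*[M,F]$, such an equation then holds for \emph{every} framing $F$, with the same $x$ and a suitable $F'$. By Lemma \ref{lem:imJ}, the defect is unique when it exists. It follows that the homotopy classes of self-equivalences having a defect form a group, on which the defect is a homomorphism.

\begin{lemma}\label{lem:defect}
Let $F$ be a framing of $M$, and let $x\in\pi_n^s$ represent $\Sigma\in I(M)$. Then there are a self-equivalence $h$ of $M$ and a framing $F'$ with $h_*[M,F']=[M,F]+x$. The same holds for $p$-local framings.
\end{lemma}

\begin{proof}
Frame $\Sigma$ so that it represents $x$. Let $h$ be a diffeomorphism $M\to M\#\Sigma$ followed by the collapse $M\#\Sigma\to M$, and let $F'$ be the pullback of the connected sum framing. The formula holds because $M\#\Sigma$ is framed bordant over $M$ to $M\sqcup\Sigma$.
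\end{proof}

\begin{corollary}\label{cor:necessary}
If $M$ is a $\pi$-manifold, then $I(M)\subseteq\Lambda_n$.
\end{corollary}

\begin{proof}
Write $F'=gF$ in Lemma \ref{lem:defect} and map $M$ to a point. This gives $x=J'[M,F,g]$.
\end{proof}

\subsection{Framings and highly connected maps}
The next result says that homology in the middle dimension contributes only elements of $D_n$ to a change of framing.

\begin{proposition}\label{prop:push}
Let $(M_0,F_0)$ be a framed $n$-manifold and $(M,F)$ a $p$-locally framed $n$-manifold. Suppose that $c\colon M\to M_0$ induces isomorphisms on $H_i(-;\bZ_{(p)})$ for $i<k$, and that $c_*[M,F]=[M_0,F_0]$. Then for each $p$-local framing $F'$ of $M$ there are a framing $F_1$ of $M_0$ and an element $s\in D_n$ such that
$$c_*[M,F']=[M_0,F_1]+s\in\Ofr_n(M_0)_{(p)}.$$
\end{proposition}

\begin{proof}
All groups and spectra are localized at $p$.

\nr{Step 1: A stable splitting.}
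The Atiyah dual of $c$ is a map $c^!\colon\Sigma^\infty M_{0+}\to\Sigma^\infty M_+$. It induces $c_!\colon\pi^*(M)\to\pi^*(M_0)$, characterized by
$$c_!(w)\cap[M_0,F_0]=c_*(w\cap[M,F]).$$
Thus $c_!(1)=1$ and $c_!(c^*v\cdot w)=v\cdot c_!(w)$, and $c_!(q^*x)=q^*x$ for $x\in\pi_n^s$. Since $c$ has degree one, $c\circ c^!$ is the identity on homology. So if $\rho\colon\Sigma^\infty M_+\to K$ is the cofibre of $c^!$, then
$$(c,\rho)\colon\Sigma^\infty M_+\longrightarrow\Sigma^\infty M_{0+}\vee K$$
is an equivalence. We have $H_i(K)=0$ for $i<k$ by assumption, and hence $H^i(K)=0$ for $i>k$ by Poincar\'e duality. Therefore $H_*(K)$ is free and concentrated in degree $k$, and $K$ is a finite wedge of $k$-spheres. The components $\rho_j\in\pi^k(M)$ of $\rho$ satisfy $c_!(\rho_j)=0$. After multiplying by units, we may assume that they are integral classes.

Write $F'=gF$. Since $SO$ is an infinite loop space, the splitting gives
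$$g=c^*g_0\cdot\prod_j\rho_j^*\alpha_j,\qquad g_0\in[M_0,SO],\quad \alpha_j\in\pi_k(SO).$$
Here $\rho_j^*\alpha_j$ is the composite of $\rho_j\colon M\to QS^k$ with the infinite loop map $\bar\alpha_j\colon QS^k\to SO$ extending $\alpha_j$. For the purpose of computing $J(g)$, we may take $g_0$ and the $\alpha_j$ to be integral as well.

\nr{Step 2: Computing $J(\rho_j^*\alpha_j)$.}
Let $S^k_2=S^k\cup e^{2k}$ be the second stage of the James construction, a quotient of $S^k\times S^k$. The map $S_2^k\to QS^k$ is $2k$-connected, so $\rho_j$ factors through it. Let $\iota\in\pi^k(S_2^k)$ be the class of this map, and put $a_j=J(\alpha_j)\in\pi_k^s$. The element
$$J(\bar\alpha_j)-1-a_j\iota\in\pi^0(S_2^k)$$
vanishes on $S^k$, so it is pulled back from an element $y\in\pi_{2k}^s$ on the top cell. Its pullback to $S^k\times S^k$ is
$$(1+a_j\iota_1)(1+a_j\iota_2)-1-a_j(\iota_1+\iota_2)=\pm a_j^2\iota_1\iota_2.$$
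The top cell of $S^k\times S^k$ splits off stably, so $y=\pm a_j^2$. Consequently
$$J(\rho_j^*\alpha_j)=1+a_j\rho_j+m_j\,q^*(a_j^2),$$
where $\pm m_j$ is the degree of $M\to S_2^k\to S^{2k}$.

\nr{Step 3: Pushing forward.}
Each product $\rho_i\rho_j\in\pi^n(M)$ is a multiple of the class of $q$, and $\pi^i(M)=0$ for $i>n$. Multiplying out, we get
$$J(g)=c^*J(g_0)\cdot\Big(1+\sum_ja_j\rho_j+q^*s\Big)$$
for some $s\in D_n$. Hence $c_!J(g)=J(g_0)(1+q^*s)=J(g_0)+q^*s$. This is the assertion, with $F_1=g_0F_0$.
\end{proof}

\section{A $\pi$-manifold with the largest inertia group}\label{sec:shift}

An element of $\Image J'$ is the difference between two framings of one manifold, computed in $\pi_n^s$. To apply Corollary \ref{cor:kreck} we need such an equation in $\Ofr_n(X)$, where the reduced part of the difference must vanish too. We arrange this by means of a cyclic shift.

Let $H=SO(n+2)$, with the identity as base point, and let $\iota\colon H\to SO$ be the inclusion. It induces a surjection on $\Ofr_n$. Let $T$ be the automorphism $J(\iota)\cap-$ of $\Ofr_n(H)$. Since $[H,SG]$ is finite, there is an integer $e\geq2$ with $T^e=1$. We put $m=e^{n+1}$ and define
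$$X=H^{\bZ/m},\qquad \phi(x)_i=x_{i-1},\qquad u(x)=\iota(x_0).$$
Let $\Phi$ be the automorphism $z\mapsto\phi_*(J(u)\cap z)$ of $\Ofr_n(X)$.

\begin{lemma}\label{lem:shift}
The subgroup $\Image J'\subseteq\pi_n^s\subseteq\Ofr_n(X)$ is contained in the image of $\Phi-1$.
\end{lemma}

\begin{proof}
For $S\subseteq\bZ/m$, let $\Delta_S\colon H\to X$ place its argument in the coordinates belonging to $S$, and the base point in the others. We use the same symbol for the induced map on $\Ofr_n$. Every element of $\Image J'$ has the form $\Delta_\emptyset(Ty-y)$, for some $y\in\Ofr_n(H)$.

We have $\phi\circ\Delta_S=\Delta_{S+1}$. The map $u\circ\Delta_S$ equals $\iota$ if $0\in S$, and is constant otherwise. Thus $\Phi\Delta_S=\Delta_{S+1}T$ if $0\in S$, and $\Phi\Delta_S=\Delta_{S+1}$ otherwise. If $d$ divides $m$ and $S+d=S$, it follows that
\begin{equation}\label{eq:period}
\Phi^d\Delta_S=\Delta_ST^c,\qquad\text{where } c=d\,|S|/m.
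\end{equation}

Consider the pairwise disjoint sets
$$S_i=\{t\in\bZ/m\mid t\equiv e^i \bmod e^{i+1}\},\qquad 0\leq i\leq n.$$
For $I\subseteq\{0,\dots,n\}$ let $S_I$ be the union of the $S_i$ with $i\in I$. If $I$ is non-empty with largest element $j$, then $S_I$ has period $d=e^{j+1}$, and $c=\sum_{i\in I}e^{j-i}\equiv1\bmod e$. Hence \eqref{eq:period} gives
\begin{equation}\label{eq:nonempty}
\Delta_{S_I}(Ty-y)=(\Phi^d-1)\Delta_{S_I}(y)\in\Image(\Phi-1)\qquad\text{for }I\neq\emptyset.
\end{equation}

To pass to $I=\emptyset$, we show that
\begin{equation}\label{eq:alternating}
\sum_{I\subseteq\{0,\dots,n\}}(-1)^{|I|}\Delta_{S_I}=0\quad\text{on }\Ofr_n(H).
\end{equation}
Factor $\Delta_{S_I}$ as $H\to H^{n+1}\xrightarrow{\,p_I\,}H^{n+1}\to X$. The first map is the diagonal, $p_I$ replaces the coordinates outside $I$ by the base point, and the last map places the $i$-th coordinate in the positions $S_i$ and the base point in all remaining positions. Only $p_I$ depends on $I$. Let $\varepsilon$ be the idempotent of $\Sigma^\infty H_+$ given by the constant map. On
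$\Sigma^\infty(H^{n+1})_+=(\Sigma^\infty H_+)^{\wedge(n+1)}$ we have
$$\sum_I(-1)^{|I|}p_I=(\varepsilon-1)^{\wedge(n+1)}.$$
This map factors through the $n$-connected spectrum $\Sigma^\infty H^{\wedge(n+1)}$, so it is zero on $\pi_n$. This proves \eqref{eq:alternating}, and the lemma follows by applying it to $Ty-y$ and using \eqref{eq:nonempty}.
\end{proof}

\begin{proposition}\label{prop:M0}
There is an $n$-dimensional $\pi$-manifold $M_0$ with finite fundamental group and $I(M_0)=\Lambda_n$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_r\in\Image J'$ represent generators of $\Lambda_n$, and choose $z_j\in\Ofr_n(X)$ with $\Phi z_j=z_j+x_j$. Let $z\in\Ofr_n(X^r)$ be the sum of the images of the $z_j$ under the inclusions of the factors. Let $\phi_j$ and $u_j$ be given by $\phi$ and $u$ on the $j$-th factor. Since $\phi$ and $u$ preserve base points, they leave the other summands of $z$ unchanged, and so $\phi_{j*}(J(u_j)\cap z)=z+x_j$.

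Corollary \ref{cor:kreck} now gives a $\pi$-manifold $M_0$ with $\Lambda_n\subseteq I(M_0)$ and $\pi_1(M_0)\cong(\bZ/2)^{mr}$. The reverse inclusion is Corollary \ref{cor:necessary}.
\end{proof}

\section{A reference space with few symmetries}\label{sec:rigid}

We fix a manifold $M_0$ as in Proposition \ref{prop:M0}, a framing $F_0$ of $M_0$, and a subgroup $A\subseteq\Lambda_n$. Let $\cG$ be the group of homotopy classes of self-equivalences of $M_0$ which have a defect lying in $A$. The aim of this section is the following result.

\begin{proposition}\label{prop:X}
There exist a connected space $X$ of finite type, maps $X\xrightarrow{\,r\,}M_0\xrightarrow{\,a\,}Y$, and a class $z\in\Ofr_n(X)$ with $r_*z=[M_0,F_0]$, having the following properties.
\begin{enumerate}[\upshape(i)]
\item The map $r$ is a $\bZ_{(p)}$-homology equivalence for each prime $p$ dividing $|\Theta_n|$.
\item The map $a_*$ is injective on the torsion subgroup of $\Ofr_n(M_0)$.
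\item If $x\in\pi_n^s$ represents an element of $A$, then $\phi_*(J(u)\cap z)=z+x$ for some self-equivalence $\phi$ of $X$ and some $u\colon X\to SO$.
\item If $b\colon M\to X$ induces an isomorphism on fundamental groups and $h$ is a self-equivalence of $M$, then $a\circ r\circ b\circ h\simeq a\circ f\circ r\circ b$ for some $f\in\cG$.
\end{enumerate}
\end{proposition}

We will use two standard finiteness facts. A connected space with finite fundamental group and finitely generated homotopy groups has finite type \cite{Wall}. So does the total space of a fibration over a finite complex whose fibre has finite type.

\subsection{A finite approximation to $M_0$}

\begin{lemma}\label{lem:Y}
There are a finite connected simplicial complex $Y_0$ with finite $\pi_1$ and $\pi_2$, a finite set $\cS$, and a map $a\colon M_0\to Y\coloneqq Y_0^{\cS}$ satisfying \textup{(ii)}. Moreover, there is a homomorphism $f\mapsto\bar f$ from $\cG$ to the group of permutations of the coordinates, such that $a\circ f\simeq\bar f\circ a$.
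\end{lemma}

\begin{proof}
Let $d$ be the order of the torsion subgroup of $\pi_n(\Sigma^\infty M_0)$. Let $E$ be the $n$-th Postnikov section of the cofibre of multiplication by $d$ on $\Sigma^\infty M_0$. The space $\Omega^\infty E$ is connected with finite homotopy groups, so it has finite type. Take for $Y_0$ a finite simplicial model of its $(n+1)$-skeleton. Then the set $\cS\coloneqq[M_0,Y_0]=[M_0,\Omega^\infty E]$ is finite.

Let $a$ be a map whose coordinate with index $s\in\cS$ represents $s$, and define $\bar f(y)_s=y_{s\circ f}$. Then $f\mapsto \bar f$ is a homomorphism and $a\circ f\simeq\bar f\circ a$. One coordinate of $a$ is adjoint to the canonical map $\Sigma^\infty M_0\to E$. On $\pi_n$ this map has kernel $d\cdot\pi_n(\Sigma^\infty M_0)$, which is torsion-free. Since $a_*$ is the identity on the summand $\pi_n^s$, we obtain (ii).
\end{proof}

Let $P$ be the finite group of all the permutations $\bar f$. We now use the finite form of the Kan--Thurston theorem \cite{KT,BDH} (see also \cite[Theorem A]{Leary}). It provides a finite aspherical complex $B\Gamma_0$ and a map $B\Gamma_0\to Y_0$ which induces isomorphisms on homology with all local coefficients. Equivalently, its homotopy fibre is acyclic. We put
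$$\Gamma=\Gamma_0^{\cS},\qquad \wGamma=\Gamma\rtimes P,\qquad B\Gamma=(B\Gamma_0)^{\cS}.$$
The group $\Gamma$ is finitely generated and torsion-free, and $\wGamma$ acts on the universal cover $E\Gamma$ of $B\Gamma$. The product map $B\Gamma\to Y$ is $P$-equivariant, with acyclic homotopy fibre.

\subsection{Graph products}
The group $\Gamma$ may have unwanted automorphisms. We remove them by passing to an extension from which a coloured Cayley graph can be recovered. The first lemma is a version of Frucht's construction \cite{Frucht}.

\begin{lemma}\label{lem:graph}
Given an infinite set of primes, there is a simplicial graph $\Xi$ without triangles, with vertices coloured by finitely many of these primes, such that adjacent vertices have different colours and the group of colour preserving automorphisms is $\wGamma$. This group acts freely on vertices and edges, with finitely many orbits.
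\end{lemma}

\begin{proof}
Choose generators $s_1,\dots,s_t\neq1$ of $\wGamma$, and distinct primes $\ell_0,\ell_i',\ell_i''$ for $1\leq i\leq t$. Give the elements of $\wGamma$ the colour $\ell_0$. Join each $\gamma$ to $\gamma s_i$ by a path of length three, whose inner vertices have the colours $\ell_i'$ and $\ell_i''$ in that order. The group $\wGamma$ acts by left translation. The graph is connected, and each vertex has at most one neighbour of each colour. So a colour preserving automorphism is determined by the image of the vertex $1$, and is therefore a translation.
\end{proof}

Write $\ell(v)$ for the colour of a vertex $v$, and let
$$R=\big\langle\, x_v \bigm| x_v^{\ell(v)}=1,\ \ [x_v,x_w]=1\text{ for adjacent }v,w\,\big\rangle$$
be the associated graph product. The group $\wGamma$ acts on $R$ by permuting the generators.

\begin{lemma}\label{lem:omega}
There is a homomorphism $\omega\colon\Aut(R)\to\wGamma$ which is trivial on inner automorphisms and is a left inverse to the action $\wGamma\to\Aut(R)$.
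\end{lemma}

\begin{proof}
In a graph product of finite groups, each finite subgroup is conjugate into the subgroup generated by a complete subgraph \cite{Green,Davis}. (The case of an infinite graph follows from the finite case, since a finite subgroup involves only finitely many generators.) For $\Xi$ these subgroups are $\langle x_v\rangle$, and $\langle x_v\rangle\times\langle x_w\rangle$ for adjacent $v,w$.

Since adjacent colours differ, every subgroup of prime order is conjugate to some $\langle x_v\rangle$. Abelianizing shows that $v$ is unique. Thus the vertices correspond to the conjugacy classes of subgroups of prime order, and the colour is the order. Two distinct vertices are adjacent if and only if some finite subgroup contains representatives of both classes. So every automorphism of $R$ induces a colour preserving automorphism of $\Xi$. This defines $\omega$, and the stated properties are immediate.
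\end{proof}

We also need a space with fundamental group $R$. Let $Z_v=S^1\cup_{\ell(v)}e^2$, and let $Z$ be the CW complex obtained from $\bigvee_vZ_v$ by attaching $Z_v\times Z_w$ along $Z_v\vee Z_w$ for each edge. Then $\pi_1(Z)=R$. If $p$ is not a colour, then all the spaces $Z_v$ and $Z_v\wedge Z_w$ are $\bZ_{(p)}$-acyclic, and hence so is $Z$. The group $\wGamma$ fixes the base point of $Z$, and permutes the other cells freely with finitely many orbits.

It follows that $C\coloneqq(E\Gamma\times Z)/\Gamma$ is obtained from $B\Gamma$, up to homotopy, by attaching finitely many cells. The projection $C\to B\Gamma$ is a bundle with fibre $Z$, and the base point gives a section. Both the projection and the section are $P$-equivariant.

\subsection{Construction of the reference space}

\begin{proof}[Proof of Proposition \ref{prop:X}]
Let $a$ be the map of Lemma \ref{lem:Y}, so that (ii) holds. Its homotopy fibre has finitely many components, each with finite fundamental group and finitely generated homotopy groups. Hence this fibre has finite type.

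Let $X_1$ be the homotopy pullback of $M_0\to Y\leftarrow B\Gamma$. The projection $X_1\to M_0$ has acyclic fibre. So $X_1$ is connected, and $\Ofr_n(X_1)\cong\Ofr_n(M_0)$. The other projection induces a homomorphism $\pi_1(X_1)\to\Gamma$ with finite kernel. As $\Gamma$ is torsion-free, this kernel contains all elements of finite order. In Lemma \ref{lem:graph} we choose the colours to divide neither the order of this kernel nor $|\Theta_n|$.

Let $X$ be the homotopy pullback of $M_0\to Y\leftarrow C$, and let $r\colon X\to M_0$ be the projection. The space $X$ fibres over $C$ with fibre of finite type, so it has finite type. It is also a bundle over $X_1$, with fibre $Z$ and a section $\sigma$. Hence $X$ is connected and (i) holds. Let $z_1\in\Ofr_n(X_1)$ correspond to $[M_0,F_0]$, and put $z=\sigma_*z_1$.

\nr{Property (iii).}
Since $A\subseteq I(M_0)$, Lemma \ref{lem:defect} gives $f\in\cG$ and $g\colon M_0\to SO$ with
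$$f_*(J(g)\cap[M_0,F_0])=[M_0,F_0]+x.$$
The map $f$, a homotopy $a\circ f\simeq\bar f\circ a$, and the action of $\bar f$ on $B\Gamma$ and $C$ induce self-equivalences $\phi_1$ of $X_1$ and $\phi$ of $X$. They cover $f$, and $\phi\circ\sigma=\sigma\circ\phi_1$. Put $u=g\circ r$. The isomorphism $\Ofr_n(X_1)\cong\Ofr_n(M_0)$ shows that $\phi_{1*}(J(u\sigma)\cap z_1)=z_1+x$, and we apply $\sigma_*$.

\nr{Property (iv).}
Let $\rho\colon X\to B\Gamma$ be the projection. We have $\pi\coloneqq\pi_1(X)=R\rtimes\pi_1(X_1)$, where $\pi_1(X_1)$ acts on $R$ through $\Gamma$. By the choice of colours, $R$ is the subgroup generated by all elements of $\pi$ whose order is a colour. In particular it is characteristic, and Lemma \ref{lem:omega} gives a homomorphism $\omega\colon\Aut(\pi)\to\wGamma$. It sends conjugation by $y\in\pi$ to $\rho_*(y)$. Therefore
$$\rho_*(\theta(y))=\omega(\theta)\,\rho_*(y)\,\omega(\theta)^{-1}\qquad\text{for all }\theta\in\Aut(\pi),\ y\in\pi.$$

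Let $\theta$ be an automorphism induced by $h$, and write $\omega(\theta)=\gamma\bar f$ with $\gamma\in\Gamma$ and $f\in\cG$. The two maps $\rho\circ b\circ h$ and $\bar f\circ\rho\circ b$ from $M$ to $B\Gamma$ then induce conjugate homomorphisms. Since $B\Gamma$ is aspherical, they are homotopic. Finally, the composite of $\rho$ with the equivariant map $B\Gamma\to Y$ is homotopic to $a\circ r$, so
$$a\circ r\circ b\circ h\simeq\bar f\circ a\circ r\circ b\simeq a\circ f\circ r\circ b.\qedhere$$
\end{proof}

\section{The proof of Theorem A}\label{sec:proofA}

We keep the notation of Proposition \ref{prop:X}. It remains to bound the inertia group from above. We do this one prime at a time, in a form which will be used again in Section \ref{sec:appl}.

\begin{proposition}\label{prop:upper}
Let $p$ be a prime dividing $|\Theta_n|$, and let $(M,F)$ be a $p$-locally framed $n$-manifold. Suppose that $b\colon M\to X$ induces isomorphisms on $\pi_1$ and on $H_i(-;\bZ_{(p)})$ for $i<k$, and that $b_*[M,F]=z$ in $\Ofr_n(X)_{(p)}$. Then the $p$-primary part of $I(M)$ is contained in $A$.
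\end{proposition}

\begin{proof}
We localize all groups at $p$ and put $c=r\circ b$. Let $x$ represent an element $\Sigma\in I(M)$ of $p$-power order. By Lemma \ref{lem:defect}, there are a self-equivalence $h$ of $M$ and a $p$-local framing $F'$ such that
\begin{equation}\label{eq:first}
c_*h_*[M,F']=[M_0,F_0]+x.
\end{equation}
By property (i) we may apply Proposition \ref{prop:push} to $c$, so $c_*[M,F']=[M_0,F_1]+s$ with $s\in D_n$. Choose $f\in\cG$ for $h$ as in (iv). Since $f$ has its defect in $A$, there are a framing $F_2$ of $M_0$ and a representative $y$ of an element of $A$ such that
\begin{equation}\label{eq:second}
f_*c_*[M,F']=[M_0,F_2]+y+s.
\end{equation}

By (iv), the classes \eqref{eq:first} and \eqref{eq:second} have the same image under $a_*$. They also have the same image in $H_n(M_0)$, so their difference is torsion. By (ii) they are equal. Lemma \ref{lem:imJ} now gives $x-y-s\in\Image J$. Thus the class of $x-y$ lies both in $\Theta_n$ and in the image of $D_n$, and it is zero by Lemma \ref{lem:products}. So $\Sigma$ is the $p$-primary component of an element of $A$, and hence belongs to $A$.
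\end{proof}

\begin{proof}[The proof of Theorem A]
The condition is necessary by Corollary \ref{cor:necessary}. Conversely, let $A\subseteq\Lambda_n$. By Proposition \ref{prop:X}(iii) and Corollary \ref{cor:kreck}, there are a framed manifold $(M,F)$ and a $k$-connected map $b\colon M\to X$ with $b_*[M,F]=z$ and $A\subseteq I(M)$. Proposition \ref{prop:upper} applies at every prime dividing $|\Theta_n|$, so $I(M)=A$.
\end{proof}

\section{The proof of Theorem B}\label{sec:proofB}

In this section $n=8m+3$ with $m\geq1$. We use smoothing theory in the following form \cite{HM}. The concordance classes of smoothings of the PL manifold underlying a smooth manifold $L$ correspond to the elements $\xi\in[L,PL/O]$, and we write $L_\xi$ for the resulting smooth manifold. The correspondence is natural for diffeomorphisms, for restriction to open subsets and boundaries, and for products with $\bR$. Concordant smoothings are isotopic. Finally, $\pi_i(PL/O)=\Theta_i$ for $i\geq5$, and $L_{\xi+q^*\Sigma}\cong L_\xi\#\Sigma$.

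\subsection{The Eells--Kuiper invariant}
Put $j=2m+1$, and let $t\in\bQ$ be the number for which the polynomial $\widehat A_j-tL_j$ does not involve $p_j$. Let $N$ be a rational homology $n$-sphere with a spin structure $s$, which bounds a compact spin manifold $W$. The Eells--Kuiper invariant \cite{EK} is
$$\mu(N,s)=\tfrac12\Big(\big\langle\widehat A_j-tL_j,[W]\big\rangle+t\sign(W)\Big)\in\bQ/\bZ.$$
It is additive under connected sum, and it is injective on $\Theta_{11}\cong\bZ/992$. By \cite{ABP}, a spin manifold of dimension $8m+3$ bounds if its Stiefel--Whitney numbers vanish. So $\mu$ is defined for homotopy spheres, and for spin homotopy lens spaces.

By \cite{AdamsJ} and \cite{BP}, there is an element $\Sigma'\in\Theta_{n-1}$ of order two whose $\alpha$-invariant in $KO_{n-1}\cong\bZ/2$ is non-zero. Let
$$\Sigma\coloneqq\Sigma'\circ\eta\in\pi_n(PL/O)=\Theta_n.$$
This is a value of the Milnor--Munkres--Novikov pairing (compare \cite{Levine}). The next computation is surely known, and we include a proof for completeness.

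\begin{lemma}\label{lem:mu}
We have $\mu(\Sigma)=\tfrac12$.
\end{lemma}

\begin{proof}
Let $E$ be the non-trivial linear $S^{n-1}$-bundle over $S^2$, and let $E^\circ\simeq S^2\vee S^{n-1}$ be the complement of an open disc. Let $\varrho\colon E^\circ\to S^{n-1}$ be the projection to the wedge summand given by a fibre. Since $w_2(E)\neq0$, the operation $Sq^2$ is non-zero on $H^{n-1}(E;\bZ/2)$. Hence $\varrho$ restricts to $\eta$ on $\partial E^\circ$. The smoothing $E'$ of $E^\circ$ classified by $\Sigma'\circ\varrho$ therefore has boundary $\Sigma$, and it contains $\Sigma'\times\bR^2$ as a neighbourhood of a fibre.

Let $W$ be a compact spin manifold with boundary $\Sigma$, and let $U=W\cup_\Sigma(-E')$. The class $c\in H^2(U;\bZ)$ dual to $\Sigma'$ reduces to $w_2(U)$, and $c^2=0$. Zhang's Rokhlin congruence \cite{Zhang} states that if $U$ is a closed oriented $(8m+4)$-manifold, and an oriented submanifold $B$ is dual to an integral lift $c$ of $w_2(U)$, then
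$$\big\langle\widehat A(U)e^{c/2},[U]\big\rangle\equiv\alpha(B)\bmod 2$$
for the induced spin structure on $B$. In our case it says that the $\widehat A$-genus of $U$ is odd.

The piece $E'$ contributes nothing to the signature or to the decomposable Pontryagin numbers of $U$. By the signature theorem, $\mu(\Sigma)$ is therefore half the $\widehat A$-genus of $U$.
\end{proof}

\subsection{A smoothing of a lens space}
Let $\zeta=e^{2\pi i/8}$, and let $g$ act on each factor of $(\bC^2)^{2m+1}$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^3z_2)$. Let $L=S^n/\langle g\rangle$. Let $\kappa$ be complex conjugation, and let $\varphi$ interchange the two coordinates in each factor. Both lie in $SO(n+1)$, and
$$\kappa g\kappa^{-1}=g^{-1},\qquad \varphi g\varphi^{-1}=g^3.$$
So they induce diffeomorphisms of $L$, which act on $\pi_1(L)=\bZ/8$ by $-1$ and $3$ respectively.

\begin{lemma}\label{lem:spin}
The manifold $L$ has two spin structures. They are preserved by $\kappa$ and interchanged by $\varphi$.
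\end{lemma}

\begin{proof}
The oriented frame bundle of $L$ is $\langle g\rangle\backslash SO(n+1)$. So spin structures correspond to the subgroups of $Spin(n+1)$ which map isomorphically onto $\langle g\rangle$. The standard maximal torus of $Spin(n+1)$ is the quotient of $\bR^{4m+2}$ by the integer vectors with even coordinate sum. An integer vector with odd sum represents the non-trivial element $\epsilon$ in the kernel of the double covering.

The lifts of $g$ are $v=\frac18(1,3,\dots,1,3)$ and $v+\epsilon$. Both have order $8$, and they generate the two subgroups in question. The map $\kappa$ acts on the torus by $-1$, so it preserves both. On the other hand $3v-\varphi(v)=(0,1,\dots,0,1)$ has odd coordinate sum. Hence $\varphi(v)=3(v+\epsilon)$, and $\varphi$ interchanges the two subgroups.
\end{proof}

\begin{proposition}\label{prop:M}
There is a smoothing $M$ of $L$ with $\Sigma\in I(M)$.
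\end{proposition}

\begin{proof}
The group $[L,S^{n-1}]=\pi^{n-1}(L)$ consists of cobordism classes of normally framed $1$-dimensional submanifolds of $L$. By general position, a spin structure $s$ identifies it with $\Omega_1^{Spin}(L)=H_1(L)\oplus\bZ/2$. The second summand is generated by $\eta\circ q$, and we write $\lambda_s$ for the projection onto it.

Choose $\gamma\in\pi^{n-1}(L)$ representing a generator of $H_1(L)$. The two spin structures $s$ and $s'$ differ along this curve, so Lemma \ref{lem:spin} gives
$$\lambda_s(\varphi^*\gamma)=\lambda_{s'}(\gamma)=\lambda_s(\gamma)+1.$$
Since $\varphi$ acts on $H_1(L)$ by $3$, we obtain $\varphi^*\gamma=3\gamma+\eta\circ q$.

Let $\xi=\Sigma'\circ\gamma\in[L,PL/O]$. This composition is bilinear because $PL/O$ is an infinite loop space \cite{BV}. As $2\Sigma'=0$, we get $\varphi^*\xi=\xi+q^*\Sigma$. Therefore $M\coloneqq L_\xi$ satisfies $M\cong L_{\varphi^*\xi}\cong M\#\Sigma$.
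\end{proof}

\subsection{Breaking the symmetry}
We now use Reidemeister torsion, following Milnor's treatment of $h$-cobordisms on lens spaces \cite[\S12]{Milnor}.

\begin{proof}[The proof of Theorem B]
Let $\chi$ be the character with $\chi(g)=\zeta$, and consider
$$w=2+g+g^{-1}-g^3-g^{-3}-g^4\in\bZ[\bZ/8].$$
Then $\chi^{\pm1}(w)=3+2\sqrt2$ and $\chi^{\pm3}(w)=3-2\sqrt2$, and the other four characters take the value $1$. So $w$ is a unit, whose inverse is its image under $g\mapsto g^3$. Let $(W;M,N)$ be a smooth $h$-cobordism with Whitehead torsion $w$ \cite[\S11]{Milnor}, where $M$ is given by Proposition \ref{prop:M}.

For a faithful character $\psi$, let $\Delta_\psi$ denote the absolute value of the Reidemeister torsion. It is a PL invariant, so the existence of $\varphi$ shows that $\Delta_\psi(M)$ is the same for all four faithful characters. Since $n$ is odd, the duality theorem \cite[\S10]{Milnor} gives $\Delta_\psi(N)=|\psi(w)|^2\Delta_\psi(M)$. Hence
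\begin{equation}\label{eq:torsion}
\Delta_\chi(N)\neq\Delta_{\chi^{\pm3}}(N).
\end{equation}

Let $\Sigma''\in I(N)$. Compose a diffeomorphism $N\to N\#\Sigma''$ with the standard PL homeomorphism $N\#\Sigma''\to N$, to obtain a homeomorphism $h$ of $N$ which we may take to be PL after an isotopy. By \eqref{eq:torsion}, it acts on $\pi_1(N)$ by $\pm1$. A self-map of a lens space is determined up to homotopy by its degree and its effect on $\pi_1$ \cite[\S29]{Cohen}. So under the equivalence $N\simeq L$, the map $h$ corresponds to the identity or to $\kappa$.

The mapping torus of an orientation preserving PL homeomorphism is spin if and only if the homeomorphism fixes a spin structure. By Lemma \ref{lem:spin} and the homotopy invariance of $w_2$, the map $h$ therefore fixes a spin structure $s$ on $N$. Thus $(N,s)$ and $(N,s)\#\Sigma''$ are diffeomorphic as spin manifolds, and $\mu(\Sigma'')=0$. By Lemma \ref{lem:mu}, the sphere $\Sigma$ lies in $I(M)$ but not in $I(N)$.

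Finally, let $n=11$. Since $\mu$ is injective on $\Theta_{11}$, we have $I(N)=0$. The sum $\mu(M,s)+\mu(M,s')$ over the two spin structures is an oriented diffeomorphism invariant, and connected sum with $\Sigma''$ changes it by $2\mu(\Sigma'')$. So $I(M)$ has order at most two, and $I(M)=\{0,\Sigma\}$.
\end{proof}

\section{Applications and further questions}\label{sec:appl}

We return to even dimensions, and consider manifolds which need not be stably parallelizable.

\subsection{Sylow subgroups at odd primes}

\begin{theorem}\label{thm:hall}
Let $n=2k\geq8$, and let $A\subseteq\Theta_n$ be a subgroup. Suppose that for each odd prime $p$, the $p$-primary part of $A$ is either contained in $\Lambda_n$ or equal to the $p$-primary part of $\Theta_n$. Then $A$ is the inertia group of a closed, connected, oriented $n$-manifold.
\end{theorem}

\begin{proof}
Let $d$ be the product of the primes at which the primary part of $A$ is not contained in $\Lambda_n$. It is odd by the Kahn--Priddy theorem, and by Theorem A we may assume that $d>1$. Write $A=A'\oplus A''$, where $A'\subseteq\Lambda_n$ has order prime to $d$, and $A''$ is the $d$-primary part of $\Theta_n$.

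\nr{Step 1: A bordism theory in which $A''$ vanishes.}
Let $B_j$ be the homotopy fibre of multiplication by $d^j$ on $BSpin$, regarded as a space over $BSO$. It is simply connected, with finite $d$-primary homotopy groups. The homotopy colimit $B_\infty$ of the $B_j$ is the homotopy fibre of $BSpin\to BSpin[1/d]$.

Let $K$ be the cofibre of the map of Thom spectra $MB_\infty\to MSpin$. The fibre of $B_\infty\to BSpin$ is $Spin[1/d]$, so $K$ has no mod $p$ homology for $p\mid d$. Hence $d$ acts invertibly on $\pi_*(K)$. Also $\pi_{n+1}(K)\otimes\bQ=H_{n+1}(BSpin;\bQ)=0$, because $n$ is even. It follows that $\Omega_n(B_\infty)\to\Omega_n^{Spin}$ is injective on $d$-primary torsion. But $\Omega_n^{Spin}$ has no odd torsion. So the $d$-primary part of $\pi_n^s$ vanishes in $\Omega_n(B_\infty)$, and hence in $\Omega_n(B_j)$ for some $j$.

\nr{Step 2: A connected sum.}
Choose a $k$-connected representative $V\to B_j$ of zero in $\Omega_n(B_j)$. Every element of $A''$ has a framing which represents a $d$-primary class. By Theorem \ref{thm:kreck} we may therefore arrange that $A''\subseteq I(V)$, after adding copies of $S^k\times S^k$.

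Let $b\colon M\to X$ be constructed for $A'$ as in the proof of Theorem A. Then $A\subseteq I(M\#V)$, and the $d$-primary parts of these groups agree. Let $p$ be a prime dividing $|\Theta_n|$ but not $d$. Since $B_j$ is $\bZ_{(p)}$-acyclic, the map $B_j\to BSO_{(p)}$ is null-homotopic. So $V$ has a $p$-local framing which extends over a null-bordism. Moreover $V$ is simply connected, and $\widetilde H_i(V;\bZ_{(p)})=0$ for $i<k$. Thus Proposition \ref{prop:upper} applies to $M\#V\to M\to X$, and the $p$-primary part of $I(M\#V)$ is contained in $A'$.
\end{proof}

\begin{corollary}\label{cor:82}
If $n$ is even and $8\leq n\leq82$, then every subgroup of $\Theta_n$ is the inertia group of a closed, connected, oriented $n$-manifold.
\end{corollary}

\begin{proof}
In these dimensions the odd part of $|\Theta_n|$ is square-free, by the table of stable stems in the introduction of \cite{IWX}. So every subgroup satisfies the hypothesis of Theorem \ref{thm:hall}.
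\end{proof}

\begin{question}
Is every subgroup of $\Theta_n$ an inertia group for all even $n$?
\end{question}

By Theorem A, a manifold realizing a subgroup not contained in $\Lambda_n$ must have a non-trivial stable normal bundle. The difficulty is that such a bundle can force further homotopy spheres into the inertia group, as it does in the next proof.

\subsection{Simply connected manifolds}
Our constructions make essential use of fundamental groups, and this cannot be avoided altogether.

\begin{proposition}\label{prop:sc}
There is a subgroup of order two in $\Theta_{18}$ which is the inertia group of a $\pi$-manifold, but not of any simply connected manifold.
\end{proposition}

\begin{proof}
Let $\Sigma'\in\Theta_{18}$ have order two and $\alpha(\Sigma')\neq0$, as in Section \ref{sec:proofB}. The subgroup $\langle\Sigma'\rangle$ is realized by Theorem A.

Suppose that $M$ is simply connected and $\Sigma'\in I(M)$. If $M$ were spin, its spin structure would be unique, and we would have $\alpha(M)=\alpha(M)+\alpha(\Sigma')$. So $M$ contains a $2$-sphere with non-trivial normal bundle. This makes the two normal framings of a small circle cobordant, so $\eta\circ q\colon M\to S^{17}$ is null-homotopic. By smoothing theory, $I(M)$ contains $\Theta_{17}\circ\eta$.

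Since $\Theta_{17}$ maps onto $\pi_{17}^s/\Image J$, this subgroup contains the non-zero class $\eta^2\eta^*=4\nu^*$ of $\pi_{18}^s\cong\Theta_{18}$ (see \cite{Toda}). That class has trivial $\alpha$-invariant, so $I(M)\neq\langle\Sigma'\rangle$.
\end{proof}

\subsection{Odd dimensions}
Lemma \ref{lem:shift} does not use the parity of $n$, but Theorem \ref{thm:kreck} and Proposition \ref{prop:push} do. In odd dimensions one must also account for the subgroup $bP_{n+1}$, which framed bordism does not detect.

\begin{question}
Which subgroups of $\Theta_n$ are inertia groups of $\pi$-manifolds when $n$ is odd? Does the inertia group fail to be an $h$-cobordism invariant in every dimension with $\Theta_n\neq0$?
\end{question}

\end{document}
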